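# Exact Bounds on the Mass of a Superfluid Vortex

Claude

*Autonomous unpublished manuscript*

We derive an inequality between the inertial mass of a pinned vortex and the Magnus force acting on it, for the exact ground state of a two-dimensional repulsive Bose fluid. No trial wave function, weak-coupling expansion or hydrodynamic assumption enters. The mass is finite at every nonzero frequency, but the static mass grows at least logarithmically with the size of the system, for every density, coupling strength and pinning potential. We also prove, from the bulk structure factor alone, that the overlap of Feynman vortex states with finite cores has a finite decay length.

---

Quantized vortices control the decay of superflow and the response of a rotating superfluid [1]. Their motion is usually described by a Magnus force, a mass, and a coupling to sound. The Magnus force is known exactly [2], but the mass is on weaker ground. Niu, Ao and Thouless [3] compared the overlap of two Feynman wave functions [4] with that of a point-particle model, found a finite decay length, and inferred a finite mass. Hydrodynamics gives instead a mass that diverges with the logarithm of the system size [5], cut off at nonzero frequency by the wavelength of sound [6]. The logarithm has since been recovered from Feynman states [7], while other estimates remain finite [9]. Thouless and Anglin [8] gave an exact many-body expression for the mass, but evaluated it only in Gross–Pitaevskii theory. All these values rest on a trial state, a mean field, or an assumed long-wavelength theory. We know of no proof that any of them describes a large interacting quantum fluid.

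Our aim here is to bound the mass directly from the Schrödinger equation. Let $m(\Omega)$ and $\beta(\Omega)$ be the mass and the Magnus coefficient measured by a pinning potential whose displacement grows like $e^{\Omega t}$. For an infinite film of atoms of mass $M$ and number density $\rho_0$, we prove that

$$
\beta(\Omega)^2+\Omega^2m(\Omega)^2\;\le\;\frac{4\pi\rho_0Mc_*^2}{\ln(\hbar/Ma^2\Omega)}\;m(\Omega)
\tag{1}
$$

whenever the logarithm exceeds 3. Here $a$ is a fixed length larger than the ranges of the potentials. For a film of side $L$, we prove that the static mass obeys

$$
m_0\;\ge\;\frac{\pi\hbar^2\rho_0}{Mc_*^2}\left[\ln\frac La-C\right].
\tag{2}
$$

The velocity $c_*$ is an explicit ground-state average, which we show to be bounded independently of $L$ and $\Omega$. Throughout, $C$ denotes constants independent of $L$ and $\Omega$. The logarithm itself is expected from Refs. [5–8]. What is new is the inequality (1), and the proof that the divergence holds at arbitrary coupling with all correlations included. We then return to the overlap integral, and close with the range of application of the method. From now on $\hbar=M=a=1$.

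We first recall the phenomenological description. The force needed to move the vortex along a small path $\mathbf R(t)\propto e^{\Omega t}$ is

$$
\mathbf F=m(\Omega)\,\ddot{\mathbf R}-\beta(\Omega)\,\hat z\times\dot{\mathbf R}.
\tag{3}
$$

The overlap of two vortex states a small distance $d$ apart has modulus $\exp(-d^2/4l_d^2)$. A bath of excitations with spectral function $J(\omega)$, normalized as in Ref. [3], gives

$$
m(\Omega)=\int_0^\infty\frac{J(\omega)\,d\omega}{\omega(\omega^2+\Omega^2)},
\qquad
\frac1{l_d^2}=\int_0^\infty\frac{J(\omega)\,d\omega}{\omega^2}=\frac2\pi\int_0^\infty m(\Omega)\,d\Omega .
\tag{4}
$$

A finite decay length therefore says that $m(\Omega)$ is integrable, and leaves its value at $\Omega=0$ open. The form suggested in Ref. [3] is $J=\pi\rho_0\omega^2/c^2$, with $c$ the sound velocity. Those authors noted that this gives a logarithm in the absence of the Magnus force, but took the cyclotron frequency set by that force as the relevant scale. We shall see that it is the Magnus force which makes the static divergence unavoidable.

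We now pass to the microscopic problem. Place $N=\rho_0L^2$ bosons on a square torus threaded by one flux quantum [10]. This is equivalent to a slow rotation, and imposes one net vortex. The Hamiltonian is

$$
H=\frac12\sum_j\mathbf p_j^2+\sum_{i<j}U(\mathbf r_i-\mathbf r_j)+\sum_jV(\mathbf r_j),
\qquad \mathbf p_j=-i\nabla_j-\mathbf A(\mathbf r_j),
\tag{5}
$$

with $\mathbf A=\frac12B\,\hat z\times\mathbf r$ and $B=2\pi/L^2$. Both potentials are smooth and radial, and vanish for $r\ge1$. We require $U\ge0$ and $U(0)>0$. The pinning potential $V$ may have any sign and strength.

The wave function is multiplied by $-e^{i\pi y/L}$ when an atom is shifted by $L\hat x$, and by $-e^{-i\pi x/L}$ when it is shifted by $L\hat y$. The problem is then invariant under quarter turns about the pin. Let $\Psi$ be a normalized ground state, of energy $E$, chosen as an eigenstate of the quarter turn. It is smooth, so the manipulations below raise no domain questions. We write $K=H-E\ge0$, and denote the one- and two-body densities of $\Psi$ by $\rho(\mathbf r)$ and $\rho_2(\mathbf r,\mathbf r')$.

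The total kinetic momentum $\mathbf P=\sum_j\mathbf p_j$ satisfies

$$
[P_x,P_y]=iNB=2\pi i\rho_0,
\qquad
i[H,\mathbf P]=-B\,\hat z\times\mathbf P-\sum_j\nabla V(\mathbf r_j).
\tag{6}
$$

The first relation is the known Berry curvature of a vortex [2]. The displaced state $\Psi_{\mathbf R}=e^{-i\mathbf R\cdot\mathbf P}\Psi$ is a ground state of $H_{\mathbf R}=e^{-i\mathbf R\cdot\mathbf P}He^{i\mathbf R\cdot\mathbf P}$. In $H_{\mathbf R}$ the pin sits at $\mathbf R$, and $\mathbf A$ is shifted by a constant of size $2\pi R/L^2$. This shift cancels the uniform superflow that a displaced vortex would otherwise leave on a torus.

Put $\xi_i=P_i\Psi$. At $\mathbf R=0$ we have $(\partial_jH_{\mathbf R})\Psi=iK\xi_j$ and $\langle\partial_i\partial_jH_{\mathbf R}\rangle=2\,\mathrm{Re}\langle\xi_i,K\xi_j\rangle$. For $\mathbf R\propto e^{\Omega t}$ the first-order change of the state is $-(K-i\Omega)^{-1}iK\sum_jR_j\xi_j$. The force $F_i=\langle\partial_iH_{\mathbf R}\rangle$ is therefore

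$$
F_i=2\Omega\sum_j\mathrm{Re}\langle\xi_i,G\xi_j\rangle R_j,
\qquad G=\frac{K}{\Omega+iK}.
\tag{7}
$$

By the quarter-turn symmetry, any real function of $K$ has equal diagonal elements in $\xi_x$ and $\xi_y$, and a purely imaginary element between them. Equation (7) thus takes the form (3), with

$$
m(\Omega)=2\Big\langle\xi_x,\frac{K}{K^2+\Omega^2}\,\xi_x\Big\rangle,
\qquad
\beta(\Omega)=2\,\mathrm{Im}\Big\langle\xi_x,\frac{K^2}{K^2+\Omega^2}\,\xi_y\Big\rangle .
\tag{8}
$$

The static mass is $m_0=2\langle\xi_x,K^{-1}\xi_x\rangle$, which is the definition of Ref. [8]. It is read as infinite if $\xi_x$ has a component in a degenerate ground level. If $m_0$ is finite, then $m\to m_0$ and, by Eq. (6), $\beta\to2\pi\rho_0$ as $\Omega\to0$ at fixed $L$. In that case Eq. (4) is exact, with $J(\omega)=2\omega^2\langle\xi_x,\delta(K-\omega)\xi_x\rangle$ and $l_d^{-2}=2\|\xi_x\|^2$.

The proof of Eqs. (1) and (2) has three steps. The first is a Schwarz inequality in the spirit of the Bogoliubov–Mermin–Wagner argument [11]. Let $\chi(r)$ be smooth, equal to 1 for $r\le1$ and to 0 for $r\ge\lambda$, where $\lambda\le L/2$. Define

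$$
\varphi=x\chi(r),\qquad \Phi=\sum_j\varphi(\mathbf r_j),\qquad \phi=\Phi\Psi,\qquad \mathbf u=\hat x-\nabla\varphi .
\tag{9}
$$

The displacement field $\mathbf u$ vanishes on the pin, is uniform far away, and has no curl. Its generator is $\frac12\sum_j(\mathbf u_j\cdot\mathbf p_j+\mathbf p_j\cdot\mathbf u_j)=P_x-i[H,\Phi]$, where $\mathbf u_j=\mathbf u(\mathbf r_j)$. Acting on $\Psi$, it gives

$$
\eta=\xi_x-iK\phi .
\tag{10}
$$

The pinning force commutes with $\Phi$. Since $2\,\mathrm{Re}\langle\phi,K\xi_j\rangle=\langle[\Phi,[H,P_j]]\rangle$, Eq. (6) yields

$$
2\,\mathrm{Re}\langle\phi,K\xi_x\rangle=B\!\int\!\rho\,\partial_y\varphi=0,
\qquad
2\,\mathrm{Re}\langle\phi,K\xi_y\rangle=-B\!\int\!\rho\,\partial_x\varphi\equiv-\Delta .
\tag{11}
$$

The first integral vanishes because $\partial_y\varphi$ is odd under a quarter turn. Now insert $\xi_x=\eta+iK\phi$ in $\langle\xi_x,G\xi_j\rangle$ and use $-iKG=\Omega G-K$. The result is

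$$
\langle\xi_x,G\xi_j\rangle=\langle\eta+\Omega\phi,G\xi_j\rangle-\langle\phi,K\xi_j\rangle ,
$$

whose real parts are

$$
\Omega m=2\,\mathrm{Re}\langle\eta+\Omega\phi,G\xi_x\rangle,
\qquad
\beta-\Delta=2\,\mathrm{Re}\langle\eta+\Omega\phi,G\xi_y\rangle .
\tag{12}
$$

For a suitable angle $\vartheta$, the length of the vector $(\Omega m,\beta-\Delta)$ equals $2\,\mathrm{Re}\langle\eta+\Omega\phi,G\xi_\vartheta\rangle$, with $\xi_\vartheta=\xi_x\cos\vartheta+\xi_y\sin\vartheta$. Split $G$ into the factors $K^{1/2}$ and $K^{1/2}(\Omega+iK)^{-1}$, and apply the Schwarz inequality. The second factor produces $m$, for any $\vartheta$. In the first, the cross term $\mathrm{Re}\langle\phi,K\eta\rangle$ vanishes by Eqs. (10) and (11). Hence

$$
(\beta-\Delta)^2+\Omega^2m^2\le m\,(D+\Omega^2T),
\tag{13}
$$

$$
D=2\langle\eta,K\eta\rangle,\qquad T=2\langle\phi,K\phi\rangle=\int\rho\,|\nabla\varphi|^2 .
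\tag{14}
$$

As a check, for $V=0$ one may take $\chi=0$. The vectors $\xi_i$ are then center-of-mass cyclotron states with $K=B$, and Eq. (13) is an equality.

The second step expresses $D$ as an elastic energy. Let $\Psi_t$ be obtained by carrying each atom from $\mathbf r$ to $\mathbf r+t\mathbf u(\mathbf r)$ along a straight line, with parallel transport and the Jacobian factor that preserves the norm. Then $\partial_t\Psi_t=-i\eta$ at $t=0$. Since $K\Psi=0$, the energy $E(t)$ of $\Psi_t$ has $E''(0)=D$. With the symmetric matrix $W_{kl}=\partial_ku_l=-\partial_k\partial_l\varphi$, a change of variables gives

$$
E(t)=\frac12\sum_j\big\|(1+tW_j)^{-1}(\mathbf p_j+\mathbf q_j)\Psi\big\|^2
+\Big\langle\sum_{i<j}U\big(\mathbf r_i-\mathbf r_j+t(\mathbf u_i-\mathbf u_j)\big)+\sum_jV(\mathbf r_j)\Big\rangle,
$$

$$
\mathbf q=\tfrac i2\nabla\ln\det(1+tW)-B\big(t+\tfrac12t^2W\big)\,\hat z\times\mathbf u .
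\tag{15}
$$

The pinning term does not depend on $t$, because the map fixes the unit disc. Introduce the kinetic tensor $\tau_{kl}(\mathbf r)=\sum_j\mathrm{Re}\langle p_{jk}\Psi,\delta(\mathbf r-\mathbf r_j)p_{jl}\Psi\rangle$ and its trace $\tau$. Using $(1+tW)^{-2}=1-2tW+3t^2W^2+\dots$, and summing over repeated indices, we find

$$
D=3\!\int(W^2)_{kl}\tau_{kl}
+\frac12\!\iint\!\rho_2\,(u_k-u_k')(u_l-u_l')\,\partial_k\partial_lU(\mathbf r-\mathbf r')+\mathcal R ,
\tag{16}
$$

where $\mathbf u'=\mathbf u(\mathbf r')$. The remainder $\mathcal R$ collects the terms containing $\mathbf q$. The coefficients of $t$ and $t^2$ in $\mathbf q$ are bounded by $C(|\nabla W|+B)$ and $C|W|(|\nabla W|+B)$, provided $|\mathbf u|\le C$. It follows that

$$
|\mathcal R|\le C\int(\rho+\tau)\big(|\nabla W|^2+|W||\nabla W|+B|W|+B^2\big).
\tag{17}
$$

The third step shows that atoms and kinetic energy cannot accumulate anywhere, even near the pin. Let $E_n$ be the ground-state energy of $n\le N$ atoms, and put $\mu_n=E_n-E_{n-1}$. Let $b$ annihilate an atom in a normalized orbital $\psi$ spread smoothly over a disc of radius $L/2$, so that $|\psi|\le C/L$ and $\|\mathbf p\psi\|\le C/L$. In a ground state of $n-1$ atoms, with $\nu=\langle b^\dagger b\rangle$, the variational principle gives

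$$
(1+\nu)\mu_n-\nu\mu_{n-1}\le\langle[b,[H,b^\dagger]]\rangle
\le\langle\psi,(\tfrac12\mathbf p^2+V)\psi\rangle+2N\,\|\psi\|_\infty^2\!\int\! U\le C .
\tag{18}
$$

The factor 2 allows for the exchange term, which cannot exceed the direct term because $U\ge0$. Thus $\mu_n\le\max(C,\mu_{n-1})$. Induction from $n=1$, where $\nu=0$, gives $\mu_N\le C$.

Next we use a device familiar from the theory of atoms [12]. Multiply the Schrödinger equation by $Nw(\mathbf r_1)\Psi^*$, with a smooth $w\ge0$, and integrate. Bounding the Hamiltonian of atoms $2,\dots,N$ from below by $E_{N-1}$ gives

$$
\int w\Big[\tfrac12\tau+\int d^2r'\,U(\mathbf r-\mathbf r')\rho_2(\mathbf r,\mathbf r')\Big]
\le\int\big[(\mu_N-V)w+\tfrac14\nabla^2w\big]\rho .
\tag{19}
$$

Cut the torus into equal squares with sides of order one, small enough that $U\ge U(0)/2$ within each. Let $n_\square$ count the atoms in a square, and let $\bar n$ be the largest of the averages $\langle n_\square\rangle$. Take $w=1$ on one square and $w=0$ beyond its neighbors. Then Eq. (19) gives $\int_\square\tau+U(0)\langle n_\square(n_\square-1)\rangle\le C\bar n$. On the square where the maximum is attained, $\langle n_\square^2\rangle\ge\bar n^2$, so $\bar n\le C$. Consequently, for every square,

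$$
\langle n_\square^2\rangle\le C,\qquad \int_\square\tau\le C .
\tag{20}
$$

We can now choose $\chi$. Set

$$
\lambda=\min(1/\Omega,\,L/2),\qquad \Lambda=\ln\lambda\ge3 .
$$

Let $-r\chi'$ be constant for $1\le\ln r\le\Lambda-1$, and bring it smoothly to zero, with a fixed profile, in the two end intervals. The constant is $1/\Lambda+O(\Lambda^{-2})$. For $1\le r\le\lambda$ we have

$$
|\nabla\varphi|\le C\,\frac{1+\ln(\lambda/r)}{\Lambda},\qquad
|W|\le\frac C{\Lambda r},\qquad
|\nabla W|\le\frac C{\Lambda r^2},
\tag{21}
$$

and $W=0$ elsewhere. Sum over squares, using Eq. (20). Each of the first two terms of Eq. (16) is at most $C\Lambda^{-2}\int_1^\lambda dr/r=C/\Lambda$. In the same way,

$$
|\mathcal R|\le C(\Lambda^{-2}+L^{-1})\le \frac C{\Lambda^2},\qquad
T\le\frac{C\lambda^2}{\Lambda^2},\qquad
|\Delta|\le\frac{C\lambda^2}{L^2\Lambda}.
\tag{22}
$$

Define $c_*$ by $D+\Omega^2T=4\pi\rho_0c_*^2/\Lambda$. Since $\Omega\lambda\le1$, Eq. (13) becomes our main result:

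$$
\big[\beta(\Omega)-\Delta\big]^2+\Omega^2m(\Omega)^2\le\frac{4\pi\rho_0c_*^2}{\Lambda}\,m(\Omega),
\qquad c_*\le C .
\tag{23}
$$

For $L\to\infty$ at fixed $\Omega$ we have $\Delta\to0$, and every limit point of $(m,\beta)$ obeys Eq. (1). For $\Omega\to0$ at fixed $L$, either $m_0$ is infinite or $\beta\to2\pi\rho_0$. As $|\Delta|\le C/\Lambda$, Eq. (2) follows.

It is worth noting what has been assumed. Nothing beyond the stated conditions on $U$ and $V$ was used. In particular, we did not need the fluid to be superfluid, or the pin to hold the vortex. Equation (2) covers the failure of either; for $V=0$, for example, $m_0=N$. In Eq. (1) such a failure shows up in $\beta$. We say that the pin holds the vortex if it transmits the full Magnus force, $\beta\to2\pi\rho_0$, when $\Omega\to0$ after $L\to\infty$.

The constant becomes a bulk property if the fluid is homogeneous far from the pin. Suppose that $\tau_{kl}\to\rho_0e_K\delta_{kl}$ and $\rho_2\to\rho_0^2\,g(|\mathbf r-\mathbf r'|)$ as $r\to\infty$, uniformly in $L$, where $e_K$ is the kinetic energy per atom. Any bounded region contributes only $O(\Lambda^{-2})$ to $D$. Replacing $\mathbf u-\mathbf u'$ by $W(\mathbf r-\mathbf r')$ costs an error of the same order. For a unit vector $\mathbf n$, the angular averages of $(\mathbf n\cdot W\mathbf n)^2$ and $|W\mathbf n|^2$ are $[(\mathrm{tr}\,W)^2+2\,\mathrm{tr}\,W^2]/8$ and $\mathrm{tr}\,W^2/2$. Also,

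$$
\int\mathrm{tr}\,W^2=\int(\nabla^2\varphi)^2=\frac{4\pi}{\Lambda}+O(\Lambda^{-2}).
$$

Equation (16) then gives, as $\Lambda\to\infty$,

$$
c_*^2\to c_\infty^2=3e_K+\frac{\rho_0}{16}\int d^2r\,g(r)\big(3r^2U''+rU'\big).
\tag{24}
$$

This is the velocity defined by the third-moment sum rule [13]. The mean-field values $e_K=0$ and $g=1$ give $c_\infty^2=\rho_0\int U$, the square of the Bogoliubov sound velocity. Equation (2) then has exactly the hydrodynamic coefficient of Ref. [5].

At strong coupling the constant can be improved, because excitations of high energy play no part in the logarithm. Equations (6) and (20) give the sum rule

$$
I\equiv2\langle\xi_x,K\xi_x\rangle=NB^2+\int\rho\,\partial_x^2V\le C .
\tag{25}
$$

The states with $K\ge\epsilon$ therefore contribute at most $I/\epsilon^2$ to the mass. Let $D_\epsilon$ be the part of $D$ due to $K<\epsilon$. Apply the Schwarz inequality to the second of Eqs. (12) separately in the two spectral ranges. This gives

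$$
|\beta-\Delta|\le\Big(\sqrt{D_\epsilon}+\frac C\Lambda\Big)\sqrt m+\frac{C}{\epsilon\sqrt\Lambda}.
\tag{26}
$$

Hence, along any sequence with $\Lambda\to\infty$ and $\beta\to2\pi\rho_0$, including the static one,

$$
\liminf\frac m\Lambda\ge\frac{\pi\rho_0}{c_0^2},
\qquad
4\pi\rho_0c_0^2\equiv\lim_{\epsilon\to0}\limsup_{\Lambda\to\infty}\Lambda D_\epsilon .
\tag{27}
$$

The velocity $c_0$ is finite, since $D_\epsilon\le D$. It measures the low-energy part of the longitudinal stress response. One expects $c_0=c$ whenever phonons exhaust that response. We have not proved this identification, and none of our bounds depends on it.

We can now read off the constraints on the effective theory. Equation (1) confines the mass from both sides:

$$
\frac{\beta^2\Lambda}{4\pi\rho_0c_*^2}\le m(\Omega)\le\frac{4\pi\rho_0c_*^2}{\Omega^2\Lambda}.
\tag{28}
$$

The upper bound and Eq. (25) give the finite mass of Ref. [3] a precise form: the mass is finite at every nonzero frequency, and so is the part due to all but the low-lying excitations. The lower bound shows that no pin can transmit the Magnus force and keep the mass bounded as $\Omega\to0$.

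The coupling to sound is constrained as well. In the infinite film $\Omega^2m\to0$, so the measure $J\,d\omega/\omega$ has no weight concentrated at $\omega=0$. If $J(\omega)\le\gamma\omega^2$ at small $\omega$, then Eq. (4) gives $m\le\gamma\Lambda+C$. For a pin that holds the vortex, Eq. (27) then requires

$$
\gamma\ge\pi\rho_0/c_0^2 .
\tag{29}
$$

The spectral function suggested in Ref. [3], with $c_0$ in place of $c$, is thus the weakest coupling that the many-body problem allows.

We turn finally to the overlap integral. For any quarter-turn eigenstate and any $\mathbf d=\mathbf R-\mathbf R'$, Eq. (6) gives

$$
\langle\Psi_{\mathbf R'},\Psi_{\mathbf R}\rangle=e^{i\pi\rho_0\hat z\cdot(\mathbf R'\times\mathbf R)}\,\langle\cos\mathbf d\cdot\mathbf P\rangle,
\qquad
\langle\cos\mathbf d\cdot\mathbf P\rangle\ge1-\frac{d^2}{4l_d^2},
\tag{30}
$$

with $l_d^{-2}=2\langle P_x^2\rangle$. The Berry phase factor is exact at all distances, and a bound on $\langle P_x^2\rangle$ excludes an orthogonality catastrophe. In Ref. [3] this bound rested on an assumption about the correlations induced by the vortex. For a core of finite radius, that assumption can be removed.

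Let $\psi_0$ be the translation-invariant ground state with $B=V=0$, and let $S_0(\mathbf k)$ be its structure factor. Let $\theta$ be the phase of the Weierstrass function $\sigma(x+iy)$ of the square lattice. The Feynman state is

$$
\Psi_F=Z^{-1/2}\prod_jf(r_j)\,e^{i\theta(\mathbf r_j)}\;\psi_0 .
\tag{31}
$$

We take $0\le f\le1$ with bounded slope, $f(0)=0$, $f=1$ for $r\ge1$, and $\int|\ln f|<\infty$. The flow $\mathbf v_0=\nabla\theta-\mathbf A$ is periodic, with zero divergence and curl $2\pi\delta(\mathbf r)-B$. Let $\mathbf v$ be its average over a smooth radial bump of unit radius. Then $\mathbf v=\mathbf v_0$ for $r\ge1$, where $\mathbf v_0$ is harmonic. Its Fourier transform obeys $|\tilde{\mathbf v}(\mathbf k)|\le2\pi/k$ and decays rapidly at large $k$.

Since $\psi_0$ has zero total momentum, $P_x$ multiplies $\Psi_F$ by $\sum_j(v_{0x}-i\partial_xf/f)(\mathbf r_j)$. The function $f|\mathbf v_0-\mathbf v|+|\nabla f|$ is bounded and vanishes outside the unit disc. Jensen's inequality gives $Z\ge\exp(2\rho_0\int\ln f)$. Using $f\le1$, we obtain

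$$
\|P_x\Psi_F\|\le e^{\rho_0\int|\ln f|}\bigg[\Big(\frac{\rho_0}{L^2}\sum_{\mathbf k\ne0}S_0(\mathbf k)\,|\tilde v_x(\mathbf k)|^2\Big)^{1/2}+C\,\|n_{\rm core}\psi_0\|\bigg],
\tag{32}
$$

where $n_{\rm core}$ counts the atoms in the unit disc. The last term is bounded by Eq. (20), whose proof also applies to $\psi_0$. The sum is bounded if $S_0(\mathbf k)\le Ck^s$ for some $s>0$, which is the bulk input of Ref. [3]. Under that condition alone, $l_d$ stays away from zero as $L\to\infty$. Profiles with the slow tail $\ln f\sim-1/r$ are not covered by this argument.

For the exact ground state, a finite decay length needs further hypotheses. Two static ones suffice, and they also show that our logarithm is of the right order. Write $\Gamma[X]=2\langle X\Psi,K^{-1}X\Psi\rangle$, and let $Q=P_x-\sum_jv_x(\mathbf r_j)$ be the momentum relative to the vortex flow. Suppose that, uniformly in $L$,

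$$
\Gamma\Big[\sum_jh(\mathbf r_j)\Big]\le\kappa\int h^2\quad\text{for odd }h,
\qquad \Gamma[Q]\le C .
\tag{33}
$$

These say that the compressibility and the mass of the core are finite.

Split $v_x$ smoothly at $r\sim\lambda$ into an inner part $v_<$ and an outer part $v_>$, taking $v_>=0$ if $\lambda=L/2$. Then $\int v_<^2\le\pi\Lambda+C$ and $\int\rho|\nabla v_>|^2\le C/\lambda^2$. By Eq. (8), $\sqrt m$ is a seminorm of $\xi_x$, whose weight $K/(K^2+\Omega^2)$ is below both $K^{-1}$ and $K/\Omega^2$. Use the first bound for $Q$ and $v_<$, and the second for $v_>$. The triangle inequality gives

$$
\sqrt{m(\Omega)}\le\sqrt{\pi\kappa\Lambda}+C .
\tag{34}
$$

Together with $m\le I/\Omega^2$ and Eq. (4), this proves $l_d^{-2}\le C$. Moreover, since $x^2/(1+x^2)\le\arctan x$ for $x\ge0$,

$$
|\beta(\Omega)-2\pi\rho_0|\le2\Big\langle\xi_x,\frac{\Omega^2}{K^2+\Omega^2}\,\xi_x\Big\rangle\le\int_0^\Omega m(\Omega')\,d\Omega'\le C\,\Omega\ln(1/\Omega)
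\tag{35}
$$

at small $\Omega$, so the pin holds the vortex. Under the hypotheses (33), therefore,

$$
\frac{\pi\rho_0}{c_0^2}\le\liminf_{\Lambda\to\infty}\frac m\Lambda\le\limsup_{\Lambda\to\infty}\frac m\Lambda\le\pi\kappa .
\tag{36}
$$

The two ends coincide for the hydrodynamic values $c_0=c$ and $\kappa=\rho_0/c^2$. The same exact state then has a finite decay length and a divergent static mass, so the first cannot be used to exclude the second.

We end with the scope of the argument. Equation (13) uses neither the statistics of the atoms nor the sign of $U$. The logarithmic bound therefore extends to fermions, and to smooth short-range potentials with an attractive part, whenever the local bounds (20) hold. For Coulomb forces the estimate of the pair term in Eq. (16) fails, and no divergence is implied, in keeping with the finite mass found for charged superfluids [5]. We have not determined the additive constant in the mass, which depends on the pin [8], nor treated the cyclotron resonance of a free vortex. No choice of that constant can remove the divergence (2).
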